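\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Po}{Po}

\title{Absorption probabilities of random walks through half-spaces:\\ an exact formula and asymptotics without symmetry}
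\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_n$ be the probability that the convex hull of the first $n$ positions of a random walk in $\R^d$ misses the origin. Bolotin and Zaporozhets wrote $p_n$ as a mixture of probabilities of the same kind for up to $n$ independent points. We evaluate this mixture for every distribution of the increments. The resulting formula uses at most $d-1$ copies of the walk, and the only probabilities left in it are those of half-spaces. We also prove that every non-degenerate walk with zero mean and finite variance satisfies
\[
p_n\sim\frac{\kappa}{2^{d-2}(d-1)!}\,\frac{(\log n)^{d-1}}{\sqrt{\pi n}}
\]
with an explicit $\kappa$, and we extend this to stable domains of attraction. Such asymptotics were known for symmetric walks, and for planar walks in general position. Finally, as $d\to\infty$, the logarithm of the time at which the origin enters the interior of the hull is asymptotically normal with mean $2d$ and variance $4d$, for a large class of walks that includes the simple random walk on $\mathbb Z^d$.
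\end{abstract}

\section{Introduction}

Consider a random walk $S_k=X_1+\dots+X_k$ in $\R^d$ with i.i.d.\ increments, and write $\Sp$ for the unit sphere. For $n\ge1$ and $u\in\Sp$ put
\begin{gather*}
p_n=\PP[0\notin\conv(S_1,\dots,S_n)],\qquad \bar p_n=\PP[0\notin\intr\conv(S_1,\dots,S_n)],\\
q_n(u)=\PP[\ip u{S_1}>0,\dots,\ip u{S_n}>0],
\end{gather*}
and let all three equal $1$ for $n=0$. For $0<t<1$ let
\[
\nu_t=\sum_{k\ge1}\frac{t^k}k\,\PP[S_k\in\cdot\,],\qquad h=\nu_t(\R^d)=\log\frac1{1-t},\qquad D=\sum_{k\ge1}\frac{\PP[S_k=0]}k .
\]
For a fixed half-space the problem is solved by Sparre Andersen's identity \cite[Chapter XII]{Feller},
\begin{equation}\label{eq:SA}
Q_t(u):=\sum_{n\ge0}q_n(u)t^n=\exp\nu_t\{x:\ip ux>0\}.
\end{equation}

For symmetric walks in general position, Kabluchko, Vysotsky and Zaporozhets \cite{KVZ} computed $p_n$ and found its asymptotics, both for fixed $d$ and for $d\to\infty$. Kabluchko \cite{K} has recently obtained the asymptotics in fixed dimension for all symmetric walks. Without symmetry, Vysotsky and Zaporozhets \cite{VZ} found the asymptotics for $d=2$, assuming zero mean, finite variance and no mass on affine lines. For $d\ge3$ their method gives an upper bound.

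The closest result for arbitrary walks is the main theorem of Bolotin and Zaporozhets \cite[Theorem 1.2]{BZ}. If $\Pi_t$ is a Poisson process with intensity $\nu_t$, and $N$ is independent of the walk with $\PP[N=n]=(1-t)t^n$, then
\begin{equation}\label{eq:BZ}
P_t:=(1-t)\sum_{n\ge0}p_nt^n=\PP[0\notin\conv(S_1,\dots,S_N)]=\PP[0\notin\conv(\Pi_t)].
\end{equation}
The right-hand side is again a non-absorption probability, for an unbounded number of points. In \cite{BZ} it is evaluated for $d=1$ and for symmetric walks in general position. We evaluate it in all cases.

Let $J=\{j:0\le j<d,\ j\equiv d-1\bmod 2\}$. For linearly independent vectors $x=(x_1,\dots,x_j)$ with $j<d$, put $V_0=\{0\}$ and
\[
V_r=\lin(x_1,\dots,x_r),\qquad H_r=V_{r-1}+(0,\infty)\,x_r,\qquad 1\le r\le j .
\]
Thus $H_r$ is an open half-space of $V_r$. Let $\omega(x)$ be the solid angle of the cone $\pos(x_1,\dots,x_j)$, measured as a fraction of $V_j$, and let $U_x$ be uniform on $\Sp\cap V_j^\perp$. We put $\omega=1$ for $j=0$, and $\omega(x)=0$ for linearly dependent $x$.

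Now let $z_1,\dots,z_m\in\R^d$. Suppose that $I=\{i_1<\dots<i_j\}$ indexes a linearly independent tuple $z_I$, and that $u$ is a unit vector orthogonal to it. Call $(I,u)$ \emph{admissible} if for every $l\notin I$
\begin{equation}\label{eq:adm}
\ip u{z_l}>0,\qquad\text{or}\qquad z_l\in H_r\ \text{ and }\ l<i_r\ \text{ for some } r .
\end{equation}

\begin{theorem}\label{th:det}
For all $m\ge0$ and $z_1,\dots,z_m\in\R^d$,
\[
\ind\{0\notin\conv(z_1,\dots,z_m)\}=(-1)^d\ind\{m=0\}+2\sum_{j\in J}\sum_{|I|=j}\omega(z_I)\,\PP[(I,U_{z_I})\text{ is admissible}].
\]
\end{theorem}

Condition \eqref{eq:adm} tests the remaining points one at a time, even in degenerate configurations. For a Poisson process it therefore becomes a void probability, and this gives the main formula. Put
\[
\Psi_t(x)=\int_{0<\tau_1<\dots<\tau_j<1}\exp\Bigl\{\sum_{r=1}^j\tau_r\,\nu_t(H_r)\Bigr\}\,d\tau\qquad(\Psi_t=1\text{ for }j=0).
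\]

\begin{theorem}\label{th:main}
For every distribution of the increments and every $0<t<1$,
\begin{equation}\label{eq:gf}
\sum_{n\ge0}p_nt^n=(-1)^d+2\sum_{j\in J}\int\omega(x)\,\Psi_t(x)\,\E\,Q_t(U_x)\;\nu_t^{\otimes j}(dx).
\end{equation}
Equivalently, let $c_m(x,u)$ be the coefficient of $t^m$ in $\Psi_t(x)Q_t(u)$, and let $Y=(S^{(1)}_{k_1},\dots,S^{(j)}_{k_j})$ be formed from independent copies of the walk. Then for $n\ge1$
\begin{equation}\label{eq:coef}
p_n=2\sum_{j\in J}\ \sum_{\substack{k_1,\dots,k_j\ge1\\k_1+\dots+k_j\le n}}\frac{\E\bigl[\omega(Y)\,c_{n-k_1-\dots-k_j}(Y,U_Y)\bigr]}{k_1\cdots k_j}.
\end{equation}
\end{theorem}

For $d=1$ this is the two-sided form of \eqref{eq:SA}. If $X_1$ puts no mass on affine hyperplanes, then $c_m(x,u)=q_m(u)/j!$. For the simple random walk, whose absorption probability is asked for in \cite[Problem 7.1]{KVZ}, the formula is written out in Section \ref{sec:sym}.

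A first consequence is that the best single half-space determines $P_t$ up to a logarithmic factor. Let $\Po(\lambda)$ denote a Poisson variable with mean $\lambda$, and put
\[
\Lambda_t=\inf_{u\in\Sp}\sum_{k\ge1}\frac{t^k}k\,\PP[\ip u{S_k}\le0].
\]

\begin{theorem}\label{th:bounds}
For every distribution of the increments,
\[
e^{-\Lambda_t}\le P_t\le\min\bigl\{7(1+\Lambda_t)^{d-1}e^{-\Lambda_t},\ \PP[\Po(\Lambda_t)\le d]\bigr\}.
\]
In particular, the origin is almost surely absorbed if and only if $\Lambda_t\to\infty$ as $t\uparrow1$.
\end{theorem}

Symmetric walks in general position show that the power $d-1$ cannot be lowered. We turn to exact asymptotics.

\begin{theorem}\label{th:var}
Let $d\ge2$, and let $X_1$ have zero mean and a finite non-singular covariance matrix $\Sigma$. Then
\[
p_n\sim\frac{\kappa}{2^{d-2}(d-1)!}\,\frac{(\log n)^{d-1}}{\sqrt{\pi n}},\qquad \bar p_n\sim e^Dp_n .
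\]
Here $\kappa=\E\,e^{c(\Sigma^{-1/2}U)}\in(0,\infty)$, where $U$ is uniform on $\Sp$ and
$c(u)=\sum_{k\ge1}k^{-1}\bigl(\PP[\ip u{S_k}>0]-\tfrac12\bigr)$.
\end{theorem}

The variance assumption is only needed to make the answer explicit. Suppose that for some $a_n>0$
\begin{equation}\label{eq:S}
S_n/a_n\xrightarrow{d}Z,\qquad\text{where $Z$ is not concentrated on an affine hyperplane.}
\end{equation}
Then $Z$ is strictly $\alpha$-stable for some $\alpha\in(0,2]$ and has a continuous density $f$. The sequence $a_n$ varies regularly with index $1/\alpha$ and may be taken increasing. Put $\rho(u)=\PP[\ip uZ>0]$ and $\rho_*=\max_\Sp\rho\ge\frac12$.

\begin{theorem}\label{th:stable}
Let $d\ge2$ and assume \eqref{eq:S}.

\textup{(i)} The sequence $p_n$ varies regularly with index $\rho_*-1$, and $p_n\sim P_{1-1/n}/\Gamma(\rho_*)$.

\textup{(ii)} If $\alpha>1$, then $\bar p_n\sim e^Dp_n$ and
\begin{equation}\label{eq:stable}
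p_n\sim(\log n)^{d-1}\int_\Sp q_n(u)\,w(u)\,du ,
\end{equation}
where $du$ is the surface measure and $w$ is the positive continuous function
\[
w(u)=\frac1{(d-1)!}\int_{(u^\perp)^{d-1}}\omega(y)\,|\det(y_1,\dots,y_{d-1})|\,f(y_1)\cdots f(y_{d-1})\,dy .
\]
\end{theorem}

Our last result concerns Benjamini's question of how long a high-dimensional walk needs to absorb the origin. For the simple random walk, Eldan \cite{Eldan} showed that $e^{Cd\log d}$ steps suffice, and Tikhomirov and Youssef \cite{TY} reduced this to $e^{Cd}$. The sharp transition at $e^{2d}$ was found in \cite[Theorem 5.2]{KVZ} for symmetric walks in general position. It requires neither assumption.

\begin{theorem}\label{th:high}
For each $d$ take a random walk in $\R^d$, and let $T_d$ be the first $n$ for which $0\in\intr\conv(S_1,\dots,S_n)$. If
\[
\delta_d:=\sup_{u\in\Sp}\sum_{k\ge1}\frac1k\,\Bigl|\PP[\ip u{S_k}<0]-\frac12\Bigr|=o(\sqrt d),
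\]
then $(\log T_d-2d)/(2\sqrt d)$ converges in law to a standard normal variable. The hypothesis holds for the simple random walk on $\mathbb Z^d$, and for this walk the conclusion also holds with $\conv$ in place of $\intr\conv$.
\end{theorem}

For centred walks, the Berry--Esseen inequality gives $\delta_d\le4+\log\beta_d$, where
$\beta_d=\sup_u\E|\ip u{X_1}|^3/(\E\ip u{X_1}^2)^{3/2}$. So the standardized third moments may be as large as $e^{o(\sqrt d)}$. The simple random walk has $\beta_d\le\sqrt d$.

To our knowledge, Theorems \ref{th:main}--\ref{th:high} are new apart from the special cases named above. Our starting point is \eqref{eq:BZ}, and other borrowed ideas are credited where they are used. We do not prove an analogue of \eqref{eq:stable} for $\alpha\le1$. In that range the asymptotics are given only by Theorem \ref{th:stable}(i) together with \eqref{eq:gf}.

Theorem \ref{th:det} is proved in Section \ref{sec:det}, and Theorems \ref{th:main} and \ref{th:bounds} in Section \ref{sec:walks}. Section \ref{sec:sym} specializes the formula to symmetric walks. Sections \ref{sec:rv} and \ref{sec:fixed} treat fixed dimension, and Section \ref{sec:high} treats high dimension.

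\section{The deterministic identity}\label{sec:det}

We use the conic Gauss--Bonnet formula \cite[Section 6.5]{SW}. Let $C\subset\R^d$ be a polyhedral cone that is not a linear subspace. For a face $G$, let $\omega(G)$ be its solid angle in $\lin G$. Let $\gamma(G)$ be its external angle, that is, the fraction of vectors $u\perp G$ with $\ip u\cdot\ge0$ on $C$. Then
\begin{equation}\label{eq:GB}
\sum_{G:\ \dim G\in J}\omega(G)\gamma(G)=\frac12 .
\end{equation}
This formula was applied to symmetric walks in general position in \cite{PRZ}. To allow degeneracies, we combine it with the classical pulling triangulation of the faces.

We need one observation. Given independent $x_1,\dots,x_j$ and a unit vector $u\perp V_j$, let $v_1,\dots,v_j$ be the dual basis of $V_j$ and put $u_\eps=u+\sum_r\eps^{j+1-r}v_r$. Then
\begin{equation}\label{eq:lex}
z\in\{\ip u\cdot>0\}\cup H_1\cup\dots\cup H_j\quad\Longrightarrow\quad\ip{u_\eps}z>0\ \text{ for all small }\eps>0 .
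\end{equation}
The sets in this union are disjoint.

\begin{proof}[Proof of Theorem \ref{th:det}]
For $m=0$ the right-hand side is $(-1)^d+2\cdot\ind\{0\in J\}=1$. Let $m\ge1$. If an admissible pair exists, then by \eqref{eq:lex} all the points lie in an open half-space. Hence both sides vanish when the hull contains the origin.

Otherwise all $z_l$ are non-zero and $C=\pos(z_1,\dots,z_m)$ is pointed. Admissibility of $(I,u)$ splits into two conditions:
\begin{itemize}
\item[(a)] $\ip u{z_l}>0$ whenever $z_l\notin V_j$;
\item[(b)] the second alternative in \eqref{eq:adm} holds whenever $l\notin I$ and $z_l\in V_j$.
\end{itemize}
Condition (a) can hold only if $G=C\cap V_j$ is a $j$-dimensional face of $C$, and then it has probability $\gamma(G)$. Call $I$ a \emph{cell} of the face $G$ if $z_I$ is a basis of $\lin G$ and (b) holds. By \eqref{eq:GB}, it suffices to show that the cones $\pos(z_I)$ over the cells of $G$ cover $G$ and have disjoint relative interiors.

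We use induction on $j=\dim G$. For $j=0$ the only cell is $\varnothing$. For $j\ge1$, let $l^*$ be the largest index with $z_{l^*}\in G$. Condition (b) forces $i_j=l^*$ and puts all points of $G$ in $V_{j-1}\cup H_j$. Thus the cells of $G$ are exactly the sets $I'\cup\{l^*\}$, where $I'$ is a cell of a facet of $G$ not containing $z_{l^*}$. Since $G$ is pointed, the ray from any point of $G$ in the direction $-z_{l^*}$ leaves $G$. It leaves through such a facet, and this facet is unique for almost every starting point. This completes the induction.
\end{proof}

\section{Random walks: the formula and the bounds}\label{sec:walks}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $s>0$, let $P(s)$ be the probability that the hull of a Poisson process with intensity $s\nu_t$ misses the origin. Give its points independent uniform labels in $[0,1]$, list them by increasing label, and apply Theorem \ref{th:det}.

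Suppose the selected points are $x_1,\dots,x_j$, with labels $\tau_1<\dots<\tau_j$. Admissibility says that all other labelled points lie in the union of $\{\ip u\cdot>0\}\times[0,1]$ and the sets $H_r\times[0,\tau_r)$. The complement of this union has intensity $s\lambda$, where
\[
\lambda=h-\nu_t\{\ip u\cdot>0\}-\sum_r\tau_r\nu_t(H_r).
\]
The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
\begin{equation}\label{eq:Ps}
P(s)=(-1)^de^{-sh}+A(s),\qquad A(s)=\sum_{j\in J}s^j\int e^{-s\lambda}\,m_j(d\lambda),
\end{equation}
where $m_j$ is the image of the finite measure $2\omega(x)\,\nu_t^{\otimes j}(dx)\,\PP[U_x\in du]\,d\tau$ under $\lambda$. Set $s=1$, multiply by $e^h$, and use \eqref{eq:SA} and \eqref{eq:BZ}. This proves \eqref{eq:gf}. All the series under the integral have non-negative coefficients, so expanding $\nu_t^{\otimes j}$ gives \eqref{eq:coef}.
\end{proof}

The first upper bound in Theorem \ref{th:bounds} uses the thinning argument of Clarkson and Shor \cite{CS}. The second adapts the moment argument of Campi and Garatti \cite{CG} for random convex programs. Related depth bounds for i.i.d.\ samples appear in \cite{WW,HLO,Leroux}.

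\begin{proof}[Proof of Theorem \ref{th:bounds}]
Write $\Lambda=\Lambda_t\le h$. The lower bound follows from $P_t\ge\PP[\Pi_t\subset\{\ip u\cdot>0\}]$.

By \eqref{eq:lex} and Fatou's lemma, the union in \eqref{eq:lex} has $\nu_t$-measure at most $h-\Lambda$. Hence every $m_j$ is supported on $[\Lambda,h]$. For $s\le1$ this gives
$2\ge A(s)\ge s^{d-1}e^{(1-s)\Lambda}A(1)$.
With $s=1/(1+\Lambda)$ we get $P_t\le e^{-\Lambda}+2e(1+\Lambda)^{d-1}e^{-\Lambda}$, which proves the first upper bound.

For the second, give each point $x$ of the process with intensity $s\nu_t$ an independent mark $b$, uniform on $[1,2]$. Consider the pairs $(\zeta,v)\in[0,\infty)\times\R^d$ satisfying all the constraints $\ip vx+\zeta\ge b$. Among them minimize first $\zeta$ and then $|v|$. The minimizer is unique, and it has $\zeta>0$ exactly when the hull contains the origin.

Almost surely the vectors $(x,1)$ of the active constraints are linearly independent, since a linear relation among them would also hold among the marks. So at most $d+1$ constraints are active. By convexity, a set $B$ of constraints is the active set if and only if the minimizer for $B$ alone makes all of $B$ active and satisfies every other constraint strictly. The Mecke formula now gives
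\[
1-P(s)=\sum_{j\le d+1}s^j\int e^{-s\lambda}\,m_j'(d\lambda)
\]
with finite positive measures $m_j'$ on $[0,h]$ that do not depend on $s$.

It follows that $s^{-d-1}(1-P(s))$ is the Laplace transform of a positive measure $\eta$ on $[0,\infty)$. By \eqref{eq:Ps}, $s^{-d-1}P(s)$ is the transform of a signed measure on $[\Lambda,\infty)$. The two transforms add up to $s^{-d-1}$, so by uniqueness $\eta(dy)=y^d\,dy/d!$ on $[0,\Lambda)$. Therefore
\[
1-P_t\ge\int_0^\Lambda e^{-y}\frac{y^d}{d!}\,dy=\PP[\Po(\Lambda)>d].
\]
The last assertion of the theorem follows because $P_t\to\lim p_n$ as $t\uparrow1$.
\end{proof}

The identity \eqref{eq:BZ} rests on a count that fails for interiors, as noted in \cite{BZ}. The next lemma shows that the resulting error is small. The Euler characteristic is used for a similar purpose in \cite{K}.

\begin{lemma}\label{lem:int}
Suppose that no projection $\ip u{X_1}$, $u\in\Sp$, is almost surely constant. Then
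\begin{equation}\label{eq:KR}
\sup_u\PP[\ip u{S_k}=0]\le Ck^{-1/2},\qquad\text{and hence}\qquad D\le\Gamma_0:=\sup_{t,u}\nu_t(u^\perp)<\infty .
\end{equation}
Moreover, as $t\uparrow1$,
\[
(1-t)\sum_{n\ge0}\bar p_nt^n=\PP[0\notin\intr\conv(\Pi_t)]+O(h^{d-1}e^{-h}).
\]
\end{lemma}

\begin{proof}
The function $u\mapsto\PP[\ip u{X_1-X_2}=0]$ is upper semicontinuous, so its supremum over $\Sp$ is less than $1$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov} then gives \eqref{eq:KR}.

Fix $x_1,\dots,x_n$ and $u$. The number of orderings whose partial sums all lie in $\{\ip u\cdot\ge0\}$ equals the number of permutations whose cycle sums all lie there. Indeed, this is proved for strict inequalities in \cite[Section 4]{BZ}, and one may add a small $\eps>0$ to each $\ip u{x_i}$.

As functions of $u$, both counts are sums of indicators of closed polyhedral cones $K$, namely the duals of the point sets. By additivity, the corresponding sums of the Euler characteristics $\chi(K\cap\Sp)$ agree. Now $K\ne\{0\}$ exactly when the origin is not interior to the hull of the points. Also $\chi(K\cap\Sp)=\ind\{K\ne\{0\}\}$ unless $K$ is a non-zero subspace. In that case the two differ by $1$, and the points do not span $\R^d$.

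The cycle sums of a uniform permutation of $N$ increments form the process $\Pi_t$ \cite[Section 3]{BZ}. So the error is at most
\[
\PP[S_1,\dots,S_N\text{ do not span }\R^d]+\PP[\Pi_t\text{ does not span }\R^d].
\]
Each step leaves any given hyperplane with probability bounded below. The spanning time thus has finite mean, and the first term is $O(1-t)$. Applying the Mecke formula to a basis of $\lin\Pi_t$ bounds the second term by $\sum_{j<d}h^je^{\Gamma_0-h}/j!$.
\end{proof}

\section{Symmetric walks}\label{sec:sym}

Let $X_1$ be symmetric, let $Y_1,Y_2,\dots$ be i.i.d.\ with law $\nu_t/h$, and put $V_r=\lin(Y_1,\dots,Y_r)$. By symmetry, $\nu_t(H_r)=\frac12\nu_t(V_r\setminus V_{r-1})$. For almost every unit vector $u\perp V_j$ we have $\nu_t\{\ip u\cdot>0\}=\frac12(h-\nu_t(V_j))$. These quantities do not change when the signs of the $Y_i$ are changed, while the $2^j$ angles $\omega(\pm Y_1,\dots,\pm Y_j)$ add up to $1$. So \eqref{eq:gf} becomes
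\begin{equation}\label{eq:sym}
\begin{gathered}
P_t=(-1)^de^{-h}+2\sum_{j\in J}\PP[\Po(h/2)=j]\,\theta_j,\\
\theta_j=\E\Bigl[\ind\{\dim V_j=j\}\exp\Bigl\{-\frac12\sum_{r=0}^j(\tau_{r+1}-\tau_r)\nu_t(V_r)\Bigr\}\Bigr].
\end{gathered}
\end{equation}
Here $\tau_0=0$, $\tau_{j+1}=1$, and $\tau_1<\dots<\tau_j$ are uniform order statistics independent of the $Y_i$. In particular,
\begin{equation}\label{eq:theta}
\E\bigl[\ind\{\dim V_{d-1}=d-1\}\,e^{-\nu_t(V_{d-1})/2}\bigr]\le\theta_j\le e^{-\nu_t\{0\}/2}.
\end{equation}
If $X_1$ puts no mass on affine hyperplanes, then $\theta_j=1$, and \eqref{eq:sym} is the generating function of \cite{PRZ}. A different exact representation for symmetric walks, in terms of the number and rank of cycle sums, is given in \cite{K}. The asymptotics of $p_n$ proved there follow quickly from \eqref{eq:sym}.

\begin{corollary}[\cite{K}]
If $d\ge2$, $X_1$ is symmetric and its support spans $\R^d$, then
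$p_n\sim e^{-D/2}(\log n)^{d-1}/(2^{d-2}(d-1)!\sqrt{\pi n})$.
\end{corollary}

\begin{proof}
By \eqref{eq:KR}, for any fixed $y\ne0$ the vectors $y,Y_1,\dots,Y_{d-1}$ are linearly dependent with probability at most $d\Gamma_0/h$. Hence
\[
\E\,\nu_t(V_{d-1}\setminus\{0\})\le\sum_kk^{-1}\min(Ck^{-1/2},d\Gamma_0/h)\to0,
\]
and \eqref{eq:theta} gives $\theta_j\to e^{-D/2}$. Karamata's Tauberian theorem for monotone sequences \cite[Section XIII.5]{Feller} finishes the proof.
\end{proof}

\begin{remark}
For a symmetric walk on $\mathbb Z^2$, formula \eqref{eq:sym} reads
\[
\sum_{n\ge0}p_nt^n=1+\frac{2e^{-\nu_t\{0\}/2}}{\sqrt{1-t}}\sum_{L}\bigl(1-e^{-\nu_t(L\setminus\{0\})/2}\bigr),
\]
where $L$ runs over the rational lines through the origin. For the simple random walk this gives $p_1,\dots,p_4=1,\frac34,\frac34,\frac{43}{64}$, in agreement with the enumeration in \cite[Table 1]{K}.
\end{remark}

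\section{Regular variation}\label{sec:rv}

In this section and the next we assume \eqref{eq:S}, so Lemma \ref{lem:int} applies. Limits are taken as $t\uparrow1$. Let $\M=\{u\in\Sp:\rho(u)=\rho_*\}$, and define
\begin{gather*}
F_t=\{u\in\Sp:\ip ux>0\text{ for all non-zero }x\in\Pi_t\},\\
\bar F_t=\{u\in\Sp:\ip ux\ge0\text{ for all }x\in\Pi_t\},\qquad R_t(u)=\PP[u\in F_t].
\end{gather*}
Then
\begin{equation}\label{eq:FR}
P_t=e^{-\nu_t\{0\}}\PP[F_t\ne\varnothing],\qquad(1-t)Q_t(u)=e^{-\nu_t\{0\}}R_t(u),
\end{equation}
and $\PP[0\notin\intr\conv(\Pi_t)]=\PP[\bar F_t\ne\varnothing]$.

Since $Z$ has a density and $\Sp$ is compact, for each $|c|<1$
\begin{equation}\label{eq:unif}
\PP[\ip u{S_k}\le c|S_k|]\to\PP[\ip uZ\le c|Z|]\quad\text{as $k\to\infty$, uniformly in }u .
\end{equation}
In particular,
\begin{equation}\label{eq:logR}
h^{-1}\log R_t(u)\to\rho(u)-1\quad\text{uniformly in }u .
\end{equation}

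\begin{lemma}\label{lem:loc}
Let $\eta>0$. Conditionally on $F_t\ne\varnothing$, the set $F_t$ lies within distance $\eta$ of $\M$ with probability tending to $1$. If $\rho_*<1$, its diameter is also at most $\eta$ with conditional probability tending to $1$.
\end{lemma}

\begin{proof}
Put $m(u,v)=\PP[\min(\ip uZ,\ip vZ)<0]$. If $F_t$ comes within distance $r$ of both $u$ and $v$, then $\Pi_t$ avoids the open cone $\{x:\min(\ip ux,\ip vx)<-r|x|\}$. If $m(u,v)>1-\rho_*$ and $r$ is small, this has probability at most $e^{-(1-\rho_*+c)h}$ for some $c>0$ and all large $h$. By \eqref{eq:logR}, that is $o(\PP[F_t\ne\varnothing])$.

By compactness it remains to check that $m(u,v)>1-\rho_*$ in two cases. For $u=v\notin\M$ this is clear. For $u\ne v$ and $\rho_*<1$, it suffices to show that $Z$ charges the open cone $\{\ip u\cdot>0>\ip v\cdot\}$. As $\rho_*<1$, the support $G$ of $Z$ positively spans $\R^d$. Every non-empty open cone therefore contains a sum of finitely many points of $G$, repetitions allowed. By strict stability, such a sum is a positive multiple of a point of $G$.
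\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}\textup{(i)}]
Fix $\lambda>1$ and let $1-t'=(1-t)/\lambda$. We obtain $\Pi_{t'}$ from $\Pi_t$ by adding an independent Poisson process with intensity $\nu'=\nu_{t'}-\nu_t$. This measure has mass $\log\lambda$, and the weight of each fixed $k$ in it tends to $0$.

Condition on $\Pi_t$, suppose that $F_t\ne\varnothing$, and take $u\in F_t$. The probability that $F_{t'}\ne\varnothing$ is at least $\exp(-\nu'\{\ip ux\le0\})$. If $F_t$ has diameter at most $\eta$, it is at most $\exp(-\nu'\{x\ne0:\ip ux\le-\eta|x|\})$. When $\rho_*=1$ we use the upper bound $1$ instead. Apply Lemma \ref{lem:loc} and \eqref{eq:unif}, and then let $\eta\to0$. This gives
\[
\PP[F_{t'}\ne\varnothing]/\PP[F_t\ne\varnothing]\to\lambda^{\rho_*-1}.
\]
By \eqref{eq:FR}, $\sum p_nt^n$ varies regularly with index $\rho_*$ as a function of $1/(1-t)$. Since $p_n$ is monotone, Karamata's theorem applies.
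\end{proof}

\section{Exact asymptotics in fixed dimension}\label{sec:fixed}

Now let $\alpha>1$ and put $\ell=d-1$. Then $\rho_*<1$. The plan is to zoom in on $F_t$ by the factor $h$, after which it looks like a Poisson polytope. This is the method of Poisson clumping, familiar from random coverings \cite{Aldous,Janson}. Lattice walks require an additional step, in which we show that a typical point of $F_t$ is not too close to the hyperplanes orthogonal to the early positions.

For $u\in\Sp$, let $\mu_u$ be the image of the measure $|y|f(y)\,dy$ on $u^\perp$ under $y\mapsto y/|y|$. The first lemma is a local limit theorem for wide windows, in the manner of Stone \cite{Stone}. It holds for lattice and non-lattice walks alike.

\begin{lemma}\label{lem:llt}
\textup{(a)} For all $u$, $k$ and $\eps>0$ we have $\PP[|\ip u{S_k}|\le\eps|S_k|]\le C(\eps+1/a_k)$.

\textup{(b)} Let $u'\to u$, $\eps\to0$ and $\eps a_k\to\infty$. Then $\eps^{-1}$ times the law of
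$\bigl(S_k/|S_k|,\ \ip{u'}{S_k}/(\eps|S_k|)\bigr)$ on $\{S_k\ne0\}$ converges vaguely on $\Sp\times\R$ to $\mu_u\otimes ds$.

\textup{(c)} The measure $\mu_u$ is finite, non-zero and weakly continuous in $u$. For $u\in\M$ we have $\int\theta\,\mu_u(d\theta)=0$.
\end{lemma}

\begin{proof}
Let $\varphi_k$ and $\varphi$ be the characteristic functions of $S_k/a_k$ and $Z$. There are $m_0$ and $c>0$ such that, for $m\ge m_0$, we have $a_{m+1}\le2a_m$ and $|\varphi_m(\xi)|\le e^{-c}$ on $\{1\le|\xi|\le2\}$. If $2\le|\xi|\le a_k/a_{m_0}$, choose $m\in[m_0,k]$ with $1\le|\xi|a_m/a_k\le2$. Then $|\varphi_k(\xi)|=|\varphi_m(\xi a_m/a_k)|^{k/m}\le e^{-ck/m}$. Since $1/\alpha<1$, regular variation gives $|\xi|\le2a_k/a_m\le Ck/m$. Thus, with new constants,
\begin{equation}\label{eq:cf}
|\varphi_k(\xi)|\le Ce^{-c|\xi|}\qquad\text{for }|\xi|\le ca_k .
\end{equation}
Esseen's concentration inequality \cite[Chapter III]{Petrov} now yields
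\begin{equation}\label{eq:conc}
\sup_{u,z}\PP[|\ip u{S_k}-z|\le r]\le C(1+r)/a_k,\qquad r\ge0 .
\end{equation}

(a) For $k\ge2$, split $S_k$ into independent sums of $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ steps. Suppose that $|\ip u{S_k}|\le\eps|S_k|$ and $|S_k|\ge Aa_k$. Then one of the two sums, say $S'$, satisfies $|S'|\ge Aa_k/2$ and $|\ip u{S_k}|\le2\eps|S'|$. Condition on $S'$ and apply \eqref{eq:conc} to the other sum. We have $\sup_k\E|S_k/a_k|^p<\infty$ for $p<\alpha$ \cite{AG}, so the variables $|S_k|/a_k$ are uniformly integrable. Therefore
\begin{equation}\label{eq:tail}
\PP[|\ip u{S_k}|\le\eps|S_k|,\ |S_k|\ge Aa_k]\le C/a_k+\eps\,g(A),
\end{equation}
where $g$ is bounded and $g(A)\to0$ as $A\to\infty$. Taking $A=0$ proves (a).

(b) Let $\sigma_k$ be $\eps^{-1}$ times the law of $(S_k/a_k,\ip{u'}{S_k}/(\eps a_k))$. Take a strictly positive integrable function $\psi_0$ whose Fourier transform has compact support, and put $\psi(s)=e^{i\zeta s}\psi_0(s)$. By Fourier inversion, \eqref{eq:cf} and dominated convergence,
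\[
\int e^{i\ip\xi y}\psi(s)\,d\sigma_k=\frac1{2\pi}\int\hat\psi(\eps r)\,\varphi_k(\xi+ru')\,dr\ \longrightarrow\ \int\psi(s)\,ds\cdot\frac1{2\pi}\int\varphi(\xi+ru)\,dr .
\]
The bound \eqref{eq:cf} applies because only $|r|=O(1/\eps)=o(a_k)$ contributes. The last factor is continuous in $\xi$ and constant in the direction $u$. It is integrable over $u^\perp$, and its inverse Fourier transform there is the restriction of $f$.

By L\'evy's continuity theorem, $\psi_0\sigma_k$ converges weakly to $f(y)\psi_0(s)\,dy\,ds$ on $u^\perp\times\R$. Hence $\sigma_k\to f(y)\,dy\,ds$ vaguely. Now apply the map $(y,s)\mapsto(y/|y|,s/|y|)$. The regions $|y|\ge A$ and $|y|\le1/A$ are negligible as $A\to\infty$, by \eqref{eq:tail} and \eqref{eq:conc} respectively. This proves (b).

(c) Finiteness follows from (a) and (b). Continuity follows because (b) holds for every approach $u'\to u$. For $r>0$ we have $\varphi(ru)=e^{-\zeta r^\alpha}$ with $\operatorname{Re}\zeta>0$, so
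$\int_{u^\perp}f=\pi^{-1}\Gamma(1+1/\alpha)\operatorname{Re}\zeta^{-1/\alpha}>0$.
Finally, for $z\perp u$,
\begin{equation}\label{eq:grad}
\iint\bigl(\ind\{s+\ip z\theta>0\}-\ind\{s>0\}\bigr)\,ds\,\mu_u(d\theta)=\int\ip z\theta\,\mu_u(d\theta).
\end{equation}
Applying (b) to the walk with increments distributed as $Z$ shows that \eqref{eq:grad} is the derivative of $\rho$ at $u$ in the direction $z$. This derivative vanishes on $\M$.
\end{proof}

By homogeneity, $w(u)=\frac1{\ell!}\int\omega(\theta)|\det\theta|\,\mu_u^{\otimes\ell}(d\theta)$. So (c) shows that $w$ is positive and continuous.

Next we study the limiting polytope. Fix $u\in\M$, and write $\mu=\mu_u$ and $|\mu|$ for its mass. For a set $\Xi$ of pairs $(\theta,s)$ put
\[
K(\Xi)=\{z\in u^\perp:s+\ip z\theta\ge0\text{ for all }(\theta,s)\in\Xi\}.
\]
For bounded $K\subset u^\perp$, let $K^+$ be its open unit neighbourhood, with volume $|K^+|$. Put $\phi(K)=\ind\{0\in K^+\}/|K^+|$ and $\phi(\varnothing)=0$.

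\begin{lemma}\label{lem:cell}
Let $\Xi$ be a Poisson process with intensity $\mu\otimes ds$ on $\{s>-1\}$. Almost surely, $K(\Xi)$ is either empty or a simple $\ell$-dimensional polytope whose distance from $0$ is not $1$. Moreover,
$e^{|\mu|}\,\E\,\phi(K(\Xi))=w(u)$.
\end{lemma}

\begin{proof}
The measure $\mu$ is non-zero, charges no proper subspace of $u^\perp$, and has barycentre $0$. Its support therefore positively spans $u^\perp$, and $K(\Xi)$ is almost surely bounded. Only finitely many constraints matter in a bounded set. The other almost sure statements hold because the $s$-coordinates have a joint density given the directions.

The external angles at the vertices of a polytope add up to $1$. At a vertex $z$ cut out by $(\theta_i,s_i)$, $i\le\ell$, the external angle is $\omega(\theta_1,\dots,\theta_\ell)$. Put $C_\theta=\{y:\ip y{\theta_i}\ge0,\ i\le\ell\}$. Insert the sum of the external angles, apply the Mecke formula, and substitute $s_i=-\ip z{\theta_i}$. We get
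\[
\E\,\phi(K(\Xi))=\frac1{\ell!}\int\omega(\theta)|\det\theta|\int_{u^\perp}\E\bigl[\ind\{z\in K(\Xi)\}\,\phi(K(\Xi)\cap(z+C_\theta))\bigr]\,dz\,\mu^{\otimes\ell}(d\theta).
\]
The restriction $s_i>-1$ has been dropped, since $\phi$ vanishes as soon as one constraint has $s\le-1$.

Let $\Xi_z$ be a Poisson process with intensity $\mu\otimes ds$ on $\{s>-\ip z\theta\}$. The inner expectation vanishes unless $\Xi$ avoids $\{-1<s<-\ip z\theta\}$. Similarly, $\phi(K(\Xi_z)\cap(z+C_\theta))$ vanishes unless $\Xi_z$ avoids $\{-\ip z\theta<s\le-1\}$. Under these conditions the two processes have the same law. The ratio of the two void probabilities is
\[
\exp\Bigl\{-\int(1-\ip z\theta)^+d\mu+\int(\ip z\theta-1)^+d\mu\Bigr\}=e^{-|\mu|},
\]
because the barycentre is $0$. Also $K(\Xi_z)$ has the law of $z+K(\Xi_0)$. So the inner expectation equals $e^{-|\mu|}\,\E\,\phi(z+(K(\Xi_0)\cap C_\theta))$. It remains to note that $\int\phi(z+K)\,dz=1$ for every non-empty bounded $K$.
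\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}\textup{(ii)}]
Let $\pi_t$ be the probability measure on $\Sp$ with density proportional to $R_t$. By \eqref{eq:logR}, $\dist(u,\M)\to0$ in $\pi_t$-probability. Put
\[
W_L(u)=\{x\ne0:h|\ip ux|\le L|x|\},\qquad e_t(u,L)=\sum_{k\le h^3}\frac1k\,\PP[S_k\in W_L(u)].
\]
Call the terms of $\nu_t$ with $k\le h^3$ \emph{early}, and the others \emph{late}. The late part has mass asymptotic to $h$, and $a_k/h\to\infty$ on it. By Lemma \ref{lem:llt}(b), whenever $u_t\to u$, the image of the late part under
\begin{equation}\label{eq:zoom}
x\mapsto(\theta,s)=\bigl(x/|x|,\ h\ip{u_t}x/|x|\bigr)
\end{equation}
converges vaguely to $\mu_u\otimes ds$. In these coordinates, the sign of $\ip{u_t+z/h}x$ is the sign of $s+\ip z\theta$.

\emph{Step 1: $R_t$ is nearly flat close to $\M$.} Lemma \ref{lem:llt}(a) gives $\sup_ue_t(u,L)\le C_0+o(1)$ for each fixed $L$, where $C_0=C\sum_k1/(ka_k)<\infty$ does not depend on $L$. We claim that if $\dist(u_t,\M)\to0$ and $|v_t-u_t|\le L/h$, then
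\begin{equation}\label{eq:flat}
\limsup|\log R_t(v_t)-\log R_t(u_t)|\le C_0 .
\end{equation}
Passing to a subsequence, we may assume that $u_t\to u\in\M$ and that $v_t$ is proportional to $u_t+z_t/h$, with $z_t\perp u_t$ and $z_t\to z$. The difference in \eqref{eq:flat} is $\nu_t\{\ip{v_t}\cdot>0\}-\nu_t\{\ip{u_t}\cdot>0\}$, and the two half-spaces differ only inside $W_L(u_t)$. The early terms contribute at most $e_t(u_t,L)$ in absolute value. The contribution of the late terms tends to \eqref{eq:grad}, which is $0$. This proves \eqref{eq:flat}.

\emph{Step 2: the early terms are negligible for most $u$.} Fix $x\in\Sp$, $L>0$ and an integer $r$. Move each point of the belt $B=\{u:|\ip ux|\le L/h\}$ along its meridian towards $x$, through the angles $3Li/h$, $i=1,\dots,r$. For large $h$ the $r$ images of $B$ are disjoint, and the Jacobians tend to $1$. By \eqref{eq:flat} and the concentration of $\pi_t$ near $\M$, each image has $\pi_t$-measure at least $e^{-C_0}\pi_t(B)-o(1)$. Hence $\limsup\pi_t(B)\le e^{C_0}/r$. Since $r$ is arbitrary, $\pi_t(B)\to0$.

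By Fubini's theorem and dominated convergence, each fixed term of $e_t(\cdot,L)$ has $\pi_t$-mean tending to $0$. By Lemma \ref{lem:llt}(a), the terms with $k>k_0$ add up to at most $C\sum_{k>k_0}1/(ka_k)+o(1)$. Thus $\int e_t(u,L)\,\pi_t(du)\to0$. A diagonal argument now gives sets $G_t\subset\Sp$ with $\pi_t(G_t)\to1$ on which, uniformly, $\dist(u,\M)\to0$ and $e_t(u,L)\to0$ for every $L$.

\emph{Step 3: zooming in.} Let $F$ be either $F_t$ or $\bar F_t$. Let $F^+$ be its open $1/h$-neighbourhood in $\Sp$, with area $|F^+|$. Then
\[
\PP[F\ne\varnothing]=h^\ell\int_\Sp R_t(u)I_t(u)\,du,\qquad I_t(u)=\frac1{R_t(u)}\,\E\,\frac{\ind\{u\in F^+\}}{h^\ell|F^+|}.
\]
The event $u\in F^+$ implies the event $\mathcal E$ that $\Pi_t$ has no non-zero point with $\ip ux\le-|x|/h$. Hence
\[
I_t(u)=\exp\bigl(\nu_t\{x:-|x|/h<\ip ux\le0\}\bigr)\;\E\Bigl[\frac{\ind\{u\in F^+\}}{h^\ell|F^+|}\Bigm|\mathcal E\Bigr].
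\]
The first factor is bounded by Lemma \ref{lem:llt}(a). The random variable in the second is bounded because a non-empty $F^+$ contains a cap of radius $1/h$.

Let $u_t\in G_t$ and $u_t\to u$, so that $u\in\M$. By Step 2, the image of the whole of $\nu_t$ under \eqref{eq:zoom} converges vaguely to $\mu_u\otimes ds$. So the first factor tends to $e^{|\mu_u|}$. Given $\mathcal E$, the images of the non-zero points of $\Pi_t$ converge in law to the process $\Xi$ of Lemma \ref{lem:cell}, and we may couple them to converge almost surely.

In the chart $z\mapsto u_t+z/h$, $z\perp u_t$, only the points with $s\le L$ affect the part of $F$ in $\{|z|\le L\}$. If $K(\Xi)$ is empty, then $F$ eventually misses $\{|z|\le2\}$. Otherwise $K(\Xi)$ is a polytope with interior points, and the part of $F$ in a large ball converges to it in the Hausdorff metric. Since $F$ is cut out by a convex cone, it then has no points outside that ball. In both cases the random variable converges to $\phi(K(\Xi))$. Lemma \ref{lem:cell} gives $I_t(u_t)\to w(u)$.

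Therefore $\sup_{G_t}|I_t-w|\to0$. As $I_t$ is bounded and $w$ is positive and continuous,
\[
\PP[F_t\ne\varnothing]\sim\PP[\bar F_t\ne\varnothing]\sim h^\ell\int_\Sp R_t(u)w(u)\,du .
\]

\emph{Step 4: coefficients.} By \eqref{eq:logR}, these probabilities are at least $e^{-h/2-o(h)}$, so the error in Lemma \ref{lem:int} is negligible. With \eqref{eq:FR} we obtain
\[
e^{-D}\sum_n\bar p_nt^n\sim\sum_np_nt^n\sim h^\ell\sum_nt^n\int_\Sp q_n(u)w(u)\,du .
\]
By part (i), all three series vary regularly with index $\rho_*>0$. Their coefficients are monotone, and Karamata's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
After a linear change of coordinates, $\Sigma$ is the identity and $Z$ is standard normal. Averaging over signs replaces $\omega$ by $2^{-\ell}$. A standard Gaussian $\ell\times\ell$ matrix has mean absolute determinant $2^{\ell/2}\Gamma(d/2)/\sqrt\pi$. Hence
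\[
w=\frac{2^{-\ell}}{\ell!}\,\frac{\Gamma(d/2)}{\pi^{d/2}}=\frac1{2^{d-2}(d-1)!\,|\Sp|}.
\]
By Spitzer's theorem \cite[Sections XII.7 and XVIII.5]{Feller}, the series $c(u)$ converges and $\sqrt{\pi n}\,q_n(u)\to e^{c(u)}$ for each $u$. It remains to justify dominated convergence in \eqref{eq:stable}.

By time reversal, $q_k(u)$ is the probability that $\ip u{S_k}$ is a strict record. After a record, the next step raises the maximum by $\ip u{X_{k+1}}^+$. Monotonicity of $q_k$ and Doob's inequality give
\[
n\,q_n(u)\,\E\ip u{X_1}^+\le\E\max_{0\le k\le n}\ip u{S_k}\le2\sqrt n .
\]
Since $\min_u\E\ip u{X_1}^+>0$, the functions $\sqrt n\,q_n$ are uniformly bounded.
\end{proof}

\begin{remark}
For almost every $u$ we have $c(u)+c(-u)=-D$. Hence $\kappa\ge e^{-D/2}$, with equality for symmetric walks. For stable walks, asymmetry can also change the power of the logarithm. If $X_1$ has the law of $Z$ and $\alpha>1$, then $q_n(u)\sim n^{\rho(u)-1}/\Gamma(\rho(u))$ uniformly in $u$. If in addition $\rho$ is $C^2$ near $\M$ with non-degenerate Hessian on $\M$, then Laplace's method in \eqref{eq:stable} gives $p_n\sim Cn^{\rho_*-1}(\log n)^{(d-1)/2}$.
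\end{remark}

\section{High dimension}\label{sec:high}

We use the inequality of Wagner and Welzl \cite{WW}. It states that the hull of $m\ge1$ i.i.d.\ points in $\R^d$ with an absolutely continuous law contains the origin with probability at most $\PP[\mathrm{Bin}(m-1,\frac12)\ge d]$. It implies that every walk in $\R^d$ satisfies
\begin{equation}\label{eq:WW}
\PP[0\in\intr\conv(S_1,\dots,S_N)]\le\PP[\Po(h/2)\ge d].
\end{equation}
Indeed, for increments with a density this follows from \eqref{eq:BZ} by conditioning on the number of points of $\Pi_t$. In general, add small Gaussian vectors to the increments. The event in \eqref{eq:WW} is open, so Fatou's lemma applies.

\begin{proof}[Proof of Theorem \ref{th:high}]
Fix $a\in\R$ and choose $t$ with $h=2d+2a\sqrt d$. The variables $\log N-h$ are tight. It therefore suffices to prove that $\PP[T_d\le N]\to\Phi(a)$, where $\Phi$ is the standard normal distribution function. The upper bound follows from \eqref{eq:WW}.

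For the lower bound, let $C=\pos(S_1,\dots,S_N)$ and fix $g\in\Sp$. If the walk with increments $X_i-\eps g$ absorbs the origin by time $N$, then $g\in C$. Let $\Lambda^\eps$ be the quantity $\Lambda_t$ for this walk. By compactness of $\Sp$ and Fatou's lemma,
\[
\liminf_{\eps\downarrow0}\Lambda^\eps\ge\inf_u\nu_t\{\ip u\cdot<0\}\ge h/2-\delta_d .
\]
Theorem \ref{th:bounds} thus gives $\PP[g\in C]\ge\PP[\Po(h/2-\delta_d)>d]$.

Now take $g$ uniform and independent of everything else. Almost surely neither $g$ nor $-g$ lies on the boundary of $C$. If one of them lies in $\intr C$, then the origin is interior to the hull of the walk projected onto $g^\perp$. If both do, then $C=\R^d$, that is, $T_d\le N$. Applying \eqref{eq:WW} in $g^\perp$, we obtain
\[
\PP[T_d\le N]\ge2\,\PP[\Po(h/2-\delta_d)>d]-\PP[\Po(h/2)\ge d-1]\ \longrightarrow\ \Phi(a).
\]

It remains to treat the closed hull of the simple random walk. It absorbs the origin no later than $T_d$, so we only need $\liminf P_t\ge1-\Phi(a)$. The Poisson law is unimodal and its largest atom tends to $0$, so $2\sum_{j\in J}\PP[\Po(h/2)=j]\to1-\Phi(a)$. By \eqref{eq:sym}, it suffices to show that the left-hand side of \eqref{eq:theta} tends to $1$.

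Put $\eps_d=\PP[Y_d\in V_{d-1}]$. Then $\E\,\nu_t(V_{d-1})=h\eps_d$ and $\PP[\dim V_{d-1}<d-1]\le d\eps_d$. So we must show that $h\eps_d\to0$.

Write $Y_i=S^{(i)}_{k_i}$, where $\PP[k_i=k]=t^k/(kh)$, and call $Y_i$ \emph{long} if $k_i>d^5$ and \emph{short} otherwise. By the Berry--Esseen inequality, $S_k$ lies in a given linear hyperplane with probability at most $2\sqrt{d/k}$. Hence the probability that some long vector among $Y_1,\dots,Y_d$ lies in the span of the others is at most
\[
\frac dh\sum_{k>d^5}\frac{2\sqrt d}{k^{3/2}}=O\Bigl(\frac1{hd}\Bigr).
\]
Outside this event, $Y_d\in V_{d-1}$ implies that $Y_d$ is short and lies in the span of the other short vectors.

An $r$-dimensional affine subspace contains at most $2(r+1)$ of the $2d$ possible steps. Conditioning on all steps but the last shows that $S_k$ lies in a given $r$-dimensional subspace with probability at most $(r+1)/d$. Each $Y_i$ is short with probability $O(\log d/h)$, so the mean number of short vectors is $O(\log d)$. Altogether $h\eps_d=O(\log^2d/d)$, which completes the proof.
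\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A.~de Acosta, E.~Gin\'e, Convergence of moments and related functionals in the general central limit theorem in Banach spaces, \emph{Z. Wahrsch. Verw. Gebiete} 48 (1979).
\bibitem{Aldous} D.~Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.
\bibitem{BZ} A.~Bolotin, D.~Zaporozhets, Absorption probabilities of random walks without symmetry or general position, arXiv:2610.33216.
\bibitem{CG} M.~C.~Campi, S.~Garatti, The exact feasibility of randomized solutions of uncertain convex programs, \emph{SIAM J. Optim.} 19 (2008).
\bibitem{CS} K.~L.~Clarkson, P.~W.~Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989).
\bibitem{Eldan} R.~Eldan, Extremal points of high dimensional random walks and mixing times of a Brownian motion on the sphere, arXiv:1106.0470.
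\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{HLO} S.~Hayakawa, T.~Lyons, H.~Oberhauser, Estimating the probability that a given vector is in the convex hull of a random sample, arXiv:2101.04250.
\bibitem{Janson} S.~Janson, Random coverings in several dimensions, \emph{Acta Math.} 156 (1986).
\bibitem{K} Z.~Kabluchko, Asymptotic non-absorption probabilities for convex hulls of symmetric random walks, arXiv:2612.39201.
\bibitem{KVZ} Z.~Kabluchko, V.~Vysotsky, D.~Zaporozhets, Convex hulls of random walks, hyperplane arrangements, and Weyl chambers, \emph{Geom. Funct. Anal.} 27 (2017).
\bibitem{LP} G.~Last, M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{Leroux} B.~Leroux, The minimum neighborliness of a random polytope, arXiv:2307.05817.
\bibitem{PRZ} F.~Petrov, J.~Randon-Furling, D.~Zaporozhets, Convex hulls of random walks: conic intrinsic volumes approach, \emph{Zap. Nauchn. Sem. POMI} (2023).
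\bibitem{Petrov} V.~V.~Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{SW} R.~Schneider, W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.
\bibitem{Stone} C.~Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{TY} K.~Tikhomirov, P.~Youssef, When does a discrete-time random walk in $\R^n$ absorb the origin into its convex hull?, \emph{Ann. Probab.} 45 (2017).
\bibitem{VZ} V.~Vysotsky, D.~Zaporozhets, Convex hulls of multidimensional random walks, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{WW} U.~Wagner, E.~Welzl, A continuous analogue of the upper bound theorem, \emph{Discrete Comput. Geom.} 26 (2001).
\end{thebibliography}

\end{document}
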